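\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{SW}{Schur--Weyl Duality}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exa}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\title{The stability of the Kronecker product by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briand, Orellana and Rosas proved that the Kronecker product of Schur functions $s_{\alpha[n]}\ast s_{\beta[n]}$ stabilizes exactly at $n=|\alpha|+|\beta|+\alpha_1+\beta_1$. We give a short proof that assumes only Schur--Weyl duality. The upper bound comes from one step of Gaussian elimination in each direction of a three--dimensional array. The lower bound comes from a product of minors. Elimination also yields both of their bounds for the stabilization of a single coefficient.
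\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Kronecker coefficients} describe how a tensor product of irreducible representations of the symmetric group decomposes. They are notoriously hard to compute, but they obey a simple law, observed by Murnaghan \cite{Murnaghan} and proved by Littlewood \cite{Littlewood}: when the first rows of the indexing partitions grow, the decomposition eventually stops changing. In terms of the Kronecker product $\ast$ of Schur functions, a small instance is
\begin{align*}
s_{1,1}\ast s_{1,1}&=s_2\\
s_{2,1}\ast s_{2,1}&=s_3+s_{2,1}+s_{1,1,1}\\
s_{3,1}\ast s_{3,1}&=s_4+s_{3,1}+s_{2,1,1}+s_{2,2}\\
s_{4,1}\ast s_{4,1}&=s_5+s_{4,1}+s_{3,1,1}+s_{3,2}.
\end{align*}
After degree $4$, only the first parts change. Write $\alpha[n]=(n-|\alpha|,\alpha_1,\alpha_2,\ldots)$. The main theorem of Briand, Orellana and Rosas \cite{BOR} says that $s_{\alpha[n]}\ast s_{\beta[n]}$ reaches its final form precisely in degree
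\[
\stab(\alpha,\beta)=|\alpha|+|\beta|+\alpha_1+\beta_1.
\]

Their proof starts from Murnaghan's theorem. It uses a formula of Littlewood to write each stable coefficient as a sum over six auxiliary partitions, and bounds the terms with the Littlewood--Richardson rule. For sharpness it uses the theorem of Murnaghan and Littlewood that identifies the stable coefficients of top degree. Murnaghan's stability has also been studied through vertex operators \cite{Thibon,BRR}, partition algebras \cite{BDO}, FI--modules \cite{CEF} and geometry \cite{Brion,Manivel,SS,Pelletier}.

The proof given here needs none of these results, and Murnaghan's stability is one of its consequences. A Kronecker coefficient is the dimension of a space of polynomials in variables $x_{ijk}$, and multiplying by $x_{111}$ lengthens the three first rows. So stability amounts to divisibility by $x_{111}$. This setting is standard; see \cite{CHM,Stembridge,SS} for the multiplicative structure, and \cite{BIP} for a similar use of divisibility in plethysm. What we add is a direct proof of the divisibility in the sharp range, a few lines long. The closest earlier argument that we know is due to Pelletier \cite{Pelletier} and uses geometric invariant theory.

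Section \ref{sec:main} states the results, and Section \ref{sec:poly} recalls the polynomial description of the Kronecker coefficients. Section \ref{sec:product} proves the main theorem. Section \ref{sec:coeff}, which is not needed for that proof, treats single coefficients and ends with a comparison with Pelletier's work.

\section{Preliminaries and main results}\label{sec:main}

Our notation for partitions and symmetric functions is that of \cite{Macdonald}. Sequences are padded with zeros when needed, and are added and subtracted termwise. Thus $\lambda\pm(1)=(\lambda_1\pm1,\lambda_2,\ldots)$. We set
\[
\gap(\lambda)=\lambda_1-\lambda_2 .
\]
For a partition $\alpha$ we have $\gap(\alpha[n])=n-|\alpha|-\alpha_1$, and $\alpha[n]$ is a partition exactly when this number is nonnegative.

Let $M_\lambda$ be the irreducible complex representation of $\Sn$ indexed by $\lambda\vdash n$. Since these representations are self--dual, the Kronecker coefficients and the Kronecker product are given by
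\[
g_{\lambda,\mu}^{\nu}=\dim\,(M_\lambda\otimes M_\mu\otimes M_\nu)^{\Sn},
\qquad
s_\lambda\ast s_\mu=\sum_{\nu\vdash n}g_{\lambda,\mu}^{\nu}\,s_\nu .
\]
We put $g_{\lambda,\mu}^{\nu}=0$ when one of the three sequences is not a partition.

The following textbook result is the only one that we import.

\begin{SW}[{see \cite[\S\S 3.2, 5.5, 9.1]{GW}}]
Let $E=\C^d$. As a representation of $\GL(E)\times\Sn$,
\[
E^{\otimes n}\cong\bigoplus_{\lambda\vdash n,\ \ell(\lambda)\le d}S_\lambda E\otimes M_\lambda ,
\]
where $S_\lambda E$ is irreducible of highest weight $\lambda$. In particular, the vectors of $S_\lambda E$ fixed by all upper unitriangular matrices form a line, on which $\operatorname{diag}(t_1,\ldots,t_d)$ acts by $t_1^{\lambda_1}\cdots t_d^{\lambda_d}$.
\end{SW}

We take the definition of the stabilization point from \cite{BOR}.

\begin{defi}[$\stab(\alpha,\beta)$]
Let $V$ be the linear map with $V(s_\lambda)=s_{\lambda+(1)}$ for every partition $\lambda$. Given partitions $\alpha$ and $\beta$, write $P_n=s_{\alpha[n]}\ast s_{\beta[n]}$. Then $\stab(\alpha,\beta)$ is the least integer $n$ such that $P_{n+k}=V^k(P_n)$ for all $k>0$.
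\end{defi}

If $\alpha[n]$ is not a partition, $s_{\alpha[n]}$ is read as a Jacobi--Trudi determinant. This convention will play no role in the proof.

\begin{theorem}[{\cite[Theorem 1.2]{BOR}}]\label{thm:main}
For all partitions $\alpha$ and $\beta$,
\[
\stab(\alpha,\beta)=|\alpha|+|\beta|+\alpha_1+\beta_1 .
\]
\end{theorem}

In particular each sequence $g_{\alpha[n],\beta[n]}^{\gamma[n]}$ is eventually constant. Its limit is the \emph{reduced Kronecker coefficient} $\overline{g}_{\alpha,\beta}^{\gamma}$. A single sequence may reach its limit before the whole product does, and our method also gives the two bounds of \cite{BOR} for this problem.

\begin{theorem}[{cf.\ \cite[Theorems 1.4 and 1.5]{BOR}}]\label{thm:coeff}
Let $\alpha$, $\beta$, $\gamma$ be partitions. Let $N_1$ be the least value of
\[
|\gamma|+\alpha_1+\beta_1+\sum_{i\ge2}\min(\alpha_i,\beta_i)
\]
under permutations of $\alpha$, $\beta$, $\gamma$, and let
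\[
N_2=\left\lfloor\frac{|\alpha|+|\beta|+|\gamma|+\alpha_1+\beta_1+\gamma_1}{2}\right\rfloor .
\]
Then $g_{\alpha[n],\beta[n]}^{\gamma[n]}=\overline{g}_{\alpha,\beta}^{\gamma}$ for all $n\ge\min(N_1,N_2)$. In particular, if $\overline{g}_{\alpha,\beta}^{\gamma}>0$, then $\alpha[n]$, $\beta[n]$ and $\gamma[n]$ are partitions for all such $n$.
\end{theorem}

\section{The Kronecker coefficients and invariant polynomials}\label{sec:poly}

The material in this section is standard. Fix $d\ge2$, at least as large as the lengths of the sequences under consideration. We regard polynomials in the variables $x_{ijk}$, $1\le i,j,k\le d$, as functions of a complex array $a=(a_{ijk})$.

A \emph{slice} of the array is obtained by fixing one of the three indices. An \emph{elementary operation} adds a multiple of a slice to a parallel slice of larger index. A polynomial is \emph{invariant} if its values are unchanged by elementary operations.

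A monomial has \emph{weight} $(\lambda,\mu,\nu)$ if, for each $r$, exactly $\lambda_r$ of its factors $x_{ijk}$ have $i=r$, exactly $\mu_r$ have $j=r$, and exactly $\nu_r$ have $k=r$. Factors are counted with multiplicity. For $\lambda,\mu,\nu\in\Z^d$ with a common sum $n$, let $H(\lambda,\mu,\nu)$ be the space of invariant polynomials all of whose monomials have weight $(\lambda,\mu,\nu)$.

\begin{proposition}\label{prop:model}
We have $\dim H(\lambda,\mu,\nu)=g_{\lambda,\mu}^{\nu}$. In particular, this space is zero unless $\lambda$, $\mu$, $\nu$ are all partitions.
\end{proposition}

\begin{proof}
Identify $x_{ijk}$ with $e_i\otimes e_j\otimes e_k\in E\otimes E\otimes E$. Taking $\Sn$--invariants in $E^{\otimes n}\otimes E^{\otimes n}\otimes E^{\otimes n}$, we decompose the polynomials of degree $n$ under $\GL(E)^3$:
\[
\Sym^n(E\otimes E\otimes E)\cong\bigoplus_{\lambda,\mu,\nu}\left(S_\lambda E\otimes S_\mu E\otimes S_\nu E\right)^{\oplus g_{\lambda,\mu}^{\nu}},
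\]
where the sum is over partitions of $n$ with at most $d$ parts. The upper unitriangular group is generated by the maps $e_q\mapsto e_q+te_p$ with $p<q$, and in the three factors these act as the elementary operations. Hence each irreducible summand contributes one line of invariant polynomials, of weight $(\lambda,\mu,\nu)$.
\end{proof}

The variable $x_{111}$ is invariant. So a polynomial $f$ is invariant if and only if $x_{111}f$ is. Consequently, \emph{if $x_{111}$ divides every element of $H(\lambda,\mu,\nu)$}, then division by $x_{111}$ is an isomorphism onto $H(\lambda-(1),\mu-(1),\nu-(1))$, and
\begin{equation}\label{eq:step}
g_{\lambda,\mu}^{\nu}=g_{\lambda-(1),\,\mu-(1)}^{\nu-(1)} .
\end{equation}

\section{Stability: the whole product}\label{sec:product}

We first give a criterion for divisibility, and then deduce Theorem \ref{thm:main}.

\begin{lemma}\label{lem:gap}
Let $\lambda,\mu,\nu\in\Z^d$ each have sum $n$. If
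\[
\gap(\lambda)+\gap(\mu)+\gap(\nu)>n,
\]
then $x_{111}$ divides every $f\in H(\lambda,\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $w=(1,-1,0,\ldots,0)$, and give $x_{ijk}$ the score $w_i+w_j+w_k$. In any monomial of $f$, the scores of the $n$ factors add up to $\gap(\lambda)+\gap(\mu)+\gap(\nu)>n$. So some factor has score at least $2$, which means that two of its indices are $1$ and the remaining one is not $2$. Therefore $f$ vanishes on all arrays such that
\begin{equation}\label{eq:cleared}
a_{r11}=a_{1r1}=a_{11r}=0\qquad\text{for all } r\ne2 .
\end{equation}

Now let $a$ be any array with $a_{111}=0$ and $a_{211}a_{121}a_{112}\neq0$. For each $r\ge3$, subtract $a_{r11}/a_{211}$ times the slice $i=2$ from the slice $i=r$. This clears $a_{r11}$, and changes no other entry having two indices equal to $1$. Clear the entries $a_{1r1}$ and $a_{11r}$ in the same way. The resulting array satisfies \eqref{eq:cleared}, so $f(a)=0$ by invariance. By continuity, $f$ vanishes on the whole hyperplane $a_{111}=0$. Thus $x_{111}$ divides $f$.
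\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $p=|\alpha|+\alpha_1$, $q=|\beta|+\beta_1$ and $N=p+q$. Note that $\alpha[n]$ and $\beta[n]$ are partitions for all $n\ge N$.

\emph{Upper bound.} Let $n>N$. For every partition $\nu$ of $n$,
\[
\gap(\alpha[n])+\gap(\beta[n])+\gap(\nu)\ \ge\ (n-p)+(n-q)\ >\ n .
\]
By Lemma \ref{lem:gap}, Eq.\ \eqref{eq:step} applies. It says that the coefficient of $s_\nu$ in $P_n$ equals that of $s_{\nu-(1)}$ in $P_{n-1}$ if $\nu-(1)$ is a partition, and is zero otherwise. That is, $P_n=V(P_{n-1})$. Hence $P_{N+k}=V^k(P_N)$ for all $k>0$.

\emph{Lower bound.} Consider the minors
\[
A_r=\det(x_{i1k})_{1\le i,k\le r},\qquad B_r=\det(x_{1jk})_{1\le j,k\le r}.
\]
An elementary operation either leaves such a matrix unchanged, or adds a multiple of one of its rows or columns to another. So $A_r$ and $B_r$ are invariant. Their weights are $((1^r),(r),(1^r))$ and $((r),(1^r),(1^r))$. Let
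\[
F=\prod_r A_r\ \prod_s B_s ,
\]
where $r$ runs over the column lengths of the partition $\alpha[p]=(\alpha_1,\alpha_1,\alpha_2,\ldots)$ and $s$ over those of $\beta[q]=(\beta_1,\beta_1,\beta_2,\ldots)$, with multiplicity. Put $\nu=\alpha[p]+\beta[q]$. Then $F$ is a nonzero invariant of weight
\[
\bigl(\alpha[p]+(q),\ (p)+\beta[q],\ \nu\bigr)=\bigl(\alpha[N],\beta[N],\nu\bigr).
\]
By Proposition \ref{prop:model}, $s_\nu$ occurs in $P_N$. Since $\nu_1=\nu_2$, it follows that $P_N$ is not in the image of $V$. So $P_N\ne V^{N-n}(P_n)$ for every $n<N$.
\end{proof}

The partition $\nu$ in the lower bound is $(\alpha+\beta)[N]$, the same witness as in \cite[Theorem 3.2]{BOR}. The two products that make up $F$ are the classical highest weight vectors in the coordinate ring of a space of matrices \cite{Howe}.

\begin{exa}
For $\alpha=\beta=(1)$ we have $N=4$ and
\[
F=(x_{111}x_{212}-x_{112}x_{211})(x_{111}x_{122}-x_{112}x_{121}).
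\]
Its weight is $((3,1),(3,1),(2,2))$, so it accounts for $s_{2,2}$, the last term to appear in the example of the introduction. The three gaps add up to $4$, and $x_{111}$ does not divide $F$. Thus the inequality in Lemma \ref{lem:gap} has to be strict.
\end{exa}

\section{Stability: a single coefficient}\label{sec:coeff}

Lemma \ref{lem:gap} already contains the bound $N_2$. To obtain $N_1$, we run the elimination through one entire slice instead.

\begin{lemma}\label{lem:slice}
Let $\lambda,\mu,\nu\in\Z^d$ each have sum $n$. If
\[
\nu_1>\lambda_2+\mu_2+\sum_{i\ge3}\min(\lambda_i,\mu_i),
\]
then $x_{111}$ divides every $f\in H(\lambda,\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $T=\{(2,1),(1,2)\}\cup\{(i,i):3\le i\le d\}$. A monomial of $f$ has $\nu_1$ factors of the form $x_{ij1}$. At most $\lambda_2$ of them are $x_{211}$, at most $\mu_2$ are $x_{121}$, and at most $\min(\lambda_i,\mu_i)$ are $x_{ii1}$. So one of them has $(i,j)\notin T$. Therefore $f(a)=0$ whenever the matrix $C=(a_{ij1})_{i,j}$ is supported on $T$.

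Now suppose that $C_{11}=0$ and that the leading principal minors of $C$ of orders $2,\ldots,d$ are nonzero. Such arrays are dense in the hyperplane $a_{111}=0$, because none of these minors vanishes on the permutation matrix with support $T$. Elementary operations let us add a multiple of a row or column of $C$ to a later one, and they preserve these minors. The minor of order $2$ is $-C_{12}C_{21}$, so both entries are nonzero. Use $C_{12}$ as a pivot to clear the rest of its row and column, and then do the same with $C_{21}$. The matrix is now block diagonal, with an antidiagonal $2\times2$ block. The other block has nonzero leading principal minors, so elimination without exchanges makes it diagonal. The result is supported on $T$, whence $f(a)=0$. As before, $f$ vanishes on the hyperplane and $x_{111}$ divides $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Take $(\lambda,\mu,\nu)=(\alpha[n],\beta[n],\gamma[n])$. The hypothesis of Lemma \ref{lem:gap} becomes
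\[
2n>|\alpha|+|\beta|+|\gamma|+\alpha_1+\beta_1+\gamma_1,
\]
which is equivalent to $n>N_2$. The hypothesis of Lemma \ref{lem:slice} becomes
\[
n>|\gamma|+\alpha_1+\beta_1+\sum_{i\ge2}\min(\alpha_i,\beta_i).
\]
The Kronecker coefficients are symmetric in their three indices, so \eqref{eq:step} holds for every $n>\min(N_1,N_2)$. Hence the sequence $g_{\alpha[n],\beta[n]}^{\gamma[n]}$ is constant for $n\ge\min(N_1,N_2)$.
\end{proof}

We close by comparing our argument with that of Pelletier \cite{Pelletier}, who recovers the bound $N_2$ and Brion's bound \cite{Brion}, with slight improvements in some cases. He works on a product of flag varieties, with an invariant section that corresponds to $x_{111}$. He describes its zero locus by means of an orbit closure, and destabilizes that locus with a one--parameter subgroup. Lemma \ref{lem:gap} is an elementary counterpart of this step: the scores play the role of the one--parameter subgroup, and the elimination replaces the study of orbits.

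To pass from this step to multiplicities, Pelletier uses the Hilbert--Mumford criterion, an extension theorem for invariant sections on the semistable locus, and Luna's slice theorem. A quasipolynomiality argument then handles the boundary case. These tools apply to directions of growth much more general than Murnaghan's. In the present case, division by $x_{111}$ replaces all of them.

\end{document}
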